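\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\begin{document}
\begin{center}
{\large\bfseries Large graphs with the most spanning trees are almost regular}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\itshape Abstract:} A simple graph is $t$-optimal if no simple graph with the same numbers of vertices and edges has more spanning trees. Boesch conjectured in 1986 that the degrees of a $t$-optimal graph differ by at most one. Earlier results concern graphs that are nearly complete, graphs that are nearly trees, and special families. We prove the conjecture for all sufficiently large numbers $n$ of vertices and every number $m\geq n$ of edges, so that it has at most finitely many exceptions. The proof measures a change of the Laplacian matrix on the scale of the optimal graph. When the degrees are large, the effect of moving a few edges is given by a sum of squares of integers and by squared distances between neighbourhoods. Moving two edges then improves every graph that violates the conjecture, unless it is close to a complete bipartite graph, and that case is decided by the next term of the expansion. When the degrees are bounded, an exchange with a distant edge is used instead.
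\end{quotation}

\section{Introduction}

Suppose that $n$ treatments are to be compared in $m$ distinct blocks of size two. The design is a simple graph with $n$ vertices and $m$ edges, its information matrix is proportional to the Laplacian matrix, and by the matrix-tree theorem it is $D$-optimal precisely when the graph has as many spanning trees as possible \citep{cheng1981}. Such a graph is called $t$-optimal. The same graphs matter in network reliability, since the number of spanning trees governs the probability of remaining connected when most edges fail.

A graph is almost regular if its degrees differ by at most one. \citet{boesch1986} conjectured that every $t$-optimal graph is almost regular. It is understood that $m\geq n$, because every tree is $t$-optimal. The conjecture is recorded as open by \citet{constantine2025} and \citet{romero2026}.

Most of what is known concerns the two ends of the range of $m$. \citet{kelmans1974} showed that a complete graph with a matching removed is $t$-optimal, and \citet{petingi1998} and \citet{petingi2002} treated graphs with up to $3n/2$ missing edges. The last paper also proves the conjecture for large graphs whose complements have bounded average degree, and \citet{rodriguez2007} announced a refinement for $m>\binom n2-cn$, with $c$ fixed and $n$ large. \citet{romero2026} construct further $t$-optimal graphs in this range. Almost regular complete multipartite graphs are $t$-optimal \citep{cheng1981,petingi2002}. At the sparse end, small or fixed values of $m-n$ are studied by \citet{boesch1991}, \citet{landgren2024} and \citet{brand2026}. Between the two ends there are estimates in terms of the degrees \citep{mckay1983,kostochka1995}, but they are much too coarse to detect a change of one in a single degree.

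We prove the conjecture for all large $n$, with a threshold that does not depend on $m$ (Theorem~\ref{thm:main}). The proof uses compactness and we do not give a value for the threshold, so finitely many pairs $(n,m)$ remain undecided.

One step of our proof resembles the approach of \citet{georgiou2026} to exact optimality in order-of-addition experiments. They put the moment matrix on the scale of a reference design and turn its squared distance from the identity into a sum of squares to which integrality applies. The use of this distance goes back to \citet{cheng1978} and to the $(M,S)$-criterion. For graphs the natural reference is the complete graph, but it is too far from a general $t$-optimal graph to be useful. We therefore take the unknown optimal graph itself as the reference. For large degrees, the squared distance to a nearby graph is again a sum of squares of integers, up to a common factor and a smaller error (Lemma~\ref{lem:expansion}). The price is a further term of the same order, which depends on the structure of the graph, and most of the work lies in controlling it. The formulas for exchanges are those of exchange algorithms \citep{fedorov1972}. The limit used for bounded degrees is modelled on local limits of graphs and on wired electrical networks \citep{lyons2016}.

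Section~\ref{sec:prelim} collects the facts on resistances that we need, and Section~\ref{sec:main} states the theorem. Section~\ref{sec:bounded} deals with bounded degrees, Section~\ref{sec:large} deals with large degrees and completes the proof, and Section~\ref{sec:end} lists what is left open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spanning trees and resistances}

Let $G$ be a connected graph with vertex set $V$, adjacency matrix $A$, Laplacian matrix $L$ and $\tau(G)$ spanning trees. A vertex $x$ has neighbourhood $N(x)$ and degree $d_x$, and $N[x]=N(x)\cup\{x\}$. The smallest and largest degrees are $\delta$ and $\Delta$. Let $P_x$ be the column of $(L^+)^{1/2}$ indexed by $x$, where $L^+$ is the Moore--Penrose inverse. For a pair $f=xy$ put $P_f=P_x-P_y$, so that $R_f=R_{xy}=\|P_f\|^2$ is the effective resistance.

The following facts are standard; see \citet[Chapters~2 and~4]{lyons2016}. First,
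\begin{equation}\label{eq:flow}
 \sum_{w\in N(z)}\ip{P_z-P_w}{P_x-P_y}=\one_{\{z=x\}}-\one_{\{z=y\}},\qquad
 \sum_{e}\ip{P_e}{\xi}^2\leq\|\xi\|^2 ,
\end{equation}
where $e$ runs over the edges and $\xi$ is any vector, and $\sum_eR_e=n-1$. Secondly, if the entries of $c$ add up to zero, then
\begin{equation}\label{eq:dirichlet}
 \Bigl\|\sum_xc_xP_x\Bigr\|^2=\max_{\chi}\,(2c^\top\chi-\chi^\top L\chi).
\end{equation}
In particular the left-hand side is at least $\|c\|^2/(2\Delta)$, and $R_{xy}\geq1/d_x$ for $x\neq y$. Thirdly, let $G'$ arise from $G$ by adding and deleting edges, let $Y$ be the Gram matrix of their vectors $P_f$, and let $Z$ be diagonal with entry $1$ for an added edge and $-1$ for a deleted one. The matrix-tree theorem and the determinant lemma give
\begin{equation}\label{eq:det}
 \tau(G')/\tau(G)=\det(I+ZY).
\end{equation}
Deleting an edge $e$ multiplies $\tau$ by $1-R_e$, and contracting it multiplies $\tau$ by $R_e$.

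Finally, for a nonempty set $J\subset V$, the Green function $\Gamma_J$ is the inverse of the submatrix of $L$ indexed by $V\setminus J$. It satisfies $0\leq\Gamma_J(x,y)\leq\Gamma_J(x,x)$, and it is the Gram matrix of the vectors $P_x-\pi_JP_x$, where $\pi_J$ is the orthogonal projection onto the affine hull of $\{P_z:z\in J\}$.

\subsection{Moving one edge}

For $x\neq y$ put $S_{xy}=N(x)\setminus N[y]$. This set is nonempty if $d_x>d_y$. For $w\in S_{xy}$, the \emph{rotation from $x$ to $y$ at $w$} replaces the edge $xw$ by $yw$ and gives another simple graph. The function
\[
 g_{xy}(z)=(R_{yz}-R_{xz})/R_{xy}
\]
equals $1$ at $x$ and $-1$ at $y$, and by~\eqref{eq:flow} it is harmonic at all other vertices. We write $\Gamma_{xy}$ for $\Gamma_{\{x,y\}}$.

\begin{lemma}\label{lem:one}
Let $G$ be $t$-optimal with $m\geq n$.
\begin{enumerate}
\item[(i)] $G$ has no bridge. In particular $\delta\geq2$.
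\item[(ii)] If $e$ is an edge and $f$ is a non-edge, then $R_f\leq R_f^{G-e}\leq R_e^{G-e}=R_e/(1-R_e)$.
\item[(iii)] The rotation from $x$ to $y$ at $w$ multiplies $\tau$ by $1+R_{xy}\{g_{xy}(w)-\Gamma_{xy}(w,w)\}$. Hence $g_{xy}(w)\leq\Gamma_{xy}(w,w)\leq R_{yw}$ for $w\in S_{xy}$.
\item[(iv)] If the maximum of $g_{xy}$ on $V\setminus\{x,y\}$ is positive, it is attained in $S_{xy}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Contracting a bridge and subdividing an edge of a cycle would increase $\tau$, which proves (i). Part (ii) follows by comparing the additions of $e$ and of $f$ to $G-e$, since deleting an edge does not decrease any resistance. For (iii), write $R_{xw}=\alpha+\gamma$, $R_{yw}=\beta+\gamma$ and $R_{xy}=\alpha+\beta$. By~\eqref{eq:det} the factor is
\[
 (1-\alpha-\gamma)(1+\beta+\gamma)+\gamma^2=1+\beta-\alpha-(\alpha\beta+\alpha\gamma+\beta\gamma).
\]
Here $\beta-\alpha=R_{xy}g_{xy}(w)$, and $\Gamma_{xy}(w,w)$, the squared distance from $P_w$ to the line through $P_x$ and $P_y$, is $\gamma+\alpha\beta/R_{xy}$. For (iv), a vertex outside $S_{xy}$ that attains a positive maximum is not adjacent to $y$, by harmonicity, and so it is not adjacent to $x$ either. All its neighbours then attain the maximum, and the claim follows because $G$ is connected.
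\end{proof}

\section{The degrees of a $t$-optimal graph}\label{sec:main}

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that every $t$-optimal graph with $n\geq n_0$ vertices and $m\geq n$ edges is almost regular. In particular, it is regular whenever $n$ divides $2m$. If $n\leq m\leq4(n-1)/3$, the conclusion holds for every $n$.
\end{theorem}

The proof occupies the rest of this section and Sections~\ref{sec:bounded} and~\ref{sec:large}. In the language of designs, the replications in a $D$-optimal design with distinct blocks of size two are as equal as possible, once there are enough treatments and at least as many blocks.

It is tempting to rotate an edge from a vertex of largest degree to one of smallest degree, but this need not help. In the complete bipartite graph $K_{k,k+2}$, with $d_u=k+2$ and $d_v=k$, we have $g_{uv}(w)=\Gamma_{uv}(w,w)=3/(2k+1)$ for all $w\in S_{uv}$, so every such rotation leaves $\tau$ unchanged. For $k=2$ there are 32 spanning trees before and after a rotation, and a second rotation at the same vertex gives 36. This example reappears as the last case of the proof.

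We begin with an operation that is dual to an exchange of edges. Put $\theta=\max_e1/R_e$, so that $\theta\geq m/(n-1)$.

\begin{lemma}\label{lem:split}
If $G$ is $t$-optimal with $m\geq n$ and $\Delta\geq4$, then $R_e<0.745$ for every edge $e$, and $\Delta\leq16\,\theta\,4^\theta$.
\end{lemma}
\begin{proof}
Orient the edges, with the edges $1,\ldots,\Delta$ at a vertex $u$ of degree $\Delta$ pointing away from $u$. Take a basis of the lattice of integer circulations, and let $c_e$ list the values of the basis elements on $e$. Then $W=\sum_ec_ec_e^\top$ has determinant $\tau(G)$ \citep[Chapter~14]{godsil2001}. Contracting $e$ removes its term from $W$. Hence $\xi_e=W^{-1/2}c_e$ has $\|\xi_e\|^2=1-R_e$, and $\xi_1+\cdots+\xi_\Delta=0$.

Choose a set $F$ of $\lfloor\Delta/2\rfloor$ edges at $u$ for which $\xi=\sum_{i\in F}\xi_i$ is longest. Averaging over all such sets gives
\[
 \|\xi\|^2\geq\frac{q}{\Delta}\sum_{i=1}^\Delta\|\xi_i\|^2,\qquad q=\frac{\lfloor\Delta^2/4\rfloor}{\Delta-1}.
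\]
Split $u$ into two adjacent vertices, one of which receives $F$ and the other the remaining edges. The new edge has the vector $\pm\sum_{i\in F}c_i$. If we then contract an old edge $e$, the numbers of vertices and edges are restored and $\tau$ has been multiplied by
\begin{equation}\label{eq:split}
 R_e(1+\|\xi\|^2)+\ip{\xi}{\xi_e}^2 .
\end{equation}
If $R_e>2/3$, then $e$ lies in no triangle, the new graph is simple, and~\eqref{eq:split} is at most one.

Let $\eta=\min_e(1-R_e)>0$, and suppose that $\eta\leq0.255$. Then $q\eta\leq\|\xi\|^2\leq\eta/(1-\eta)$. Since $q=4/3$ for $\Delta=4$ and $q\geq3/2$ for $\Delta\geq5$, we get $\Delta=4$, $\eta\geq1/4$ and $\|\xi\|^2\geq1/3$. Also $\sum_i\|\xi_i\|^2\leq3\eta/(1-\eta)$, so each $\|\xi_i\|^2$ is at most $3\eta^2/(1-\eta)<0.262$. One of the two edges $i\in F$ has $\ip\xi{\xi_i}\geq1/6$, and for $e=i$ the factor~\eqref{eq:split} is at least $0.738\cdot4/3+1/36>1$. This contradiction proves the first statement.

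It follows that $\|\xi\|^2\geq\Delta/16$. Now let $e$ be an edge at a vertex $v\neq u$ of degree $\delta<2\theta$. The factor~\eqref{eq:split} is at least $\Delta/(16\theta)$, and at most $\delta$ pairs of parallel edges are created. Deleting one edge of such a pair at most halves $\tau$, and adding edges elsewhere restores their number. Optimality gives $2^{-\delta}\Delta/(16\theta)\leq1$.
\end{proof}

From now on, a \emph{counterexample} is a $t$-optimal graph with $m\geq n$ and $\Delta\geq\delta+2$. It has $\Delta\geq4$, so Lemma~\ref{lem:split} applies. Unless we say otherwise, $u$ and $v$ are vertices with $d_u=\Delta$ and $d_v=\delta$.

\section{Bounded degrees}\label{sec:bounded}

\begin{proposition}\label{prop:bounded}
For each $\Delta$ there are only finitely many counterexamples with largest degree $\Delta$.
\end{proposition}

Throughout this section we suppose that there is a sequence of such graphs with $n\to\infty$.

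\subsection{A limit graph and its Green function}

By Lemmas~\ref{lem:one}(ii) and~\ref{lem:split}, all resistances are less than three. By a diagonal argument we may assume that the balls of each fixed radius around $\{u,v\}$ are eventually constant, and that the resistance between any two of their vertices converges. The union of these balls is an infinite graph of largest degree $\Delta$, and in this section vertices and edges are those of the limit graph. The limiting resistances are squared distances between points $P_x$ of a Hilbert space. The relations~\eqref{eq:flow}, the two inequalities after~\eqref{eq:dirichlet}, and the inequalities expressing that a given exchange of edges does not increase $\tau$, all pass to the limit.

Choose disjoint edges $f_i=x_iy_i$, $i=1,2,\ldots$, such that the bounded sequence $P_{x_i}$ converges weakly to a point $o$. By the inequality in~\eqref{eq:flow}, $P_{y_i}$ also converges weakly to $o$. Define
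\[
 \Gamma(x,y)=\ip{P_x-o}{P_y-o},\qquad
 \Gamma^e(x,y)=\Gamma(x,y)+\frac{\ip{P_x-o}{P_e}\ip{P_y-o}{P_e}}{1-R_e}
\]
for an edge $e$. By the Sherman--Morrison formula, $\Gamma^e(x,x)+\Gamma^e(y,y)-2\Gamma^e(x,y)$ is the resistance between $x$ and $y$ after $e$ is deleted. We have $\Gamma(z,z)\leq3$, and for each fixed $z$,
\begin{equation}\label{eq:far}
 \Gamma(z,x_i)\to0,\qquad\Gamma(z,y_i)\to0 .
\end{equation}

\begin{lemma}\label{lem:green}
For all $e$, $x$ and $y$ we have $0\leq\Gamma^e(x,y)\leq\Gamma^e(x,x)$.
\end{lemma}
\begin{proof}
Let $U$ consist of $x$, $y$ and the ends of $e$. For any $\ell$, by~\eqref{eq:far} we can choose successively a set $J$ of $\ell$ vertices $x_i$ outside $U$ such that $|\Gamma(z,z')|\leq1/\ell$ whenever $z\in U\cup J$, $z'\in J$ and $z\neq z'$. The centroid of the points of $J$ is within $2/\sqrt\ell$ of $o$, and hence so is $\pi_Jo$. If $c$ is supported on $J$ with sum zero and $\xi=\sum c_{z'}P_{z'}$, then for $z\in U$
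\[
 |\ip{P_z-o}{\xi}|\leq\|c\|/\sqrt\ell\leq\sqrt{2\Delta/\ell}\,\|\xi\| .
\]
Thus $\pi_JP_z=o+O(\ell^{-1/2})$ for $z\in U$. For fixed $J$ the points of $J$ are affinely independent, so the Gram matrix of the vectors $P_z-\pi_JP_z$ is the limit of the Green functions $\Gamma_J$ of the finite graphs. Therefore $\Gamma$ is on $U$ a limit of Green functions, and $\Gamma^e$ is the limit of the corresponding Green functions with $e$ deleted. These satisfy the stated inequalities.
\end{proof}

For an edge $e=zw$ put $\kappa_e=\Gamma^e(z,w)$ and $a_{zw}=\Gamma^e(z,z)-\kappa_e$. These numbers are nonnegative, and $a_{zw}+a_{wz}=R_e/(1-R_e)<3$. Inverting the definition of $\Gamma^e$ gives
\begin{equation}\label{eq:arms}
 \Gamma(z,z)=\kappa_e+\frac{a_{zw}(1+a_{wz})}{1+a_{zw}+a_{wz}},\qquad
 \Gamma(z,z)-\Gamma(z,w)=\frac{a_{zw}}{1+a_{zw}+a_{wz}}=:\chi_{zw}.
\end{equation}
Taking $x=z$ and $y=x_i$ in~\eqref{eq:flow}, and letting $i\to\infty$, shows that $\sum_{w\in N(z)}\chi_{zw}=1$.

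\subsection{Exchanges with a distant edge}

Passing to a subsequence, let $a_{x_iy_i}\to r$, $a_{y_ix_i}\to r'$ and $\kappa_{f_i}\to\kappa'$.

\begin{lemma}\label{lem:distant}
Let $e=zw$ be an edge and $t$ a vertex, and put $a=a_{zw}$ and $b=a_{wz}$.
\begin{enumerate}
\item[(i)] $r\geq\Gamma(t,t)$ and $r'\geq\Gamma(t,t)$.
\item[(ii)] $\{1+r+\Gamma^e(w,w)\}\{1+r'+\Gamma^e(t,t)\}-\Gamma^e(w,t)^2\leq(1+a+b)(1+r+r')$.
\item[(iii)] $a\geq\Gamma(w,w)$.
\item[(iv)] $\Gamma(t,t)\geq1/(d_t-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:one}(ii) to the edge $f_i$ and the non-edge $ty_i$. By~\eqref{eq:far} we get $\Gamma(t,t)+r'+\kappa'\leq r+r'$, and (i) follows by symmetry.

For (ii), delete $e$ and $f_i$. By~\eqref{eq:far}, the resulting Gram matrix tends to a block diagonal matrix, with blocks $\Gamma^e$ on $\{z,w,t\}$ and $\lim\Gamma^{f_i}$ on $\{x_i,y_i\}$. By~\eqref{eq:det}, putting back $e$ and $f_i$ multiplies $\tau$ in the limit by the right-hand side of (ii). Adding the non-edges $wx_i$ and $ty_i$ instead multiplies it by
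\[
 \det\left\{\begin{pmatrix}1+r+\Gamma^e(w,w)&\Gamma^e(w,t)\\ \Gamma^e(w,t)&1+r'+\Gamma^e(t,t)\end{pmatrix}+\kappa'\one\one^\top\right\},
\]
which is at least the left-hand side because $\kappa'\geq0$.

With $t=w$, part (ii) reads
\[
 b-a-a^2+\kappa_e(2+r+r')\leq-(r-a)(r'-a).
\]
Suppose that $\Gamma(w,w)>a$. Then $r,r'>a$ by (i), so $b-a-a^2+\kappa_e(2+2a)<0$. From $b<a+a^2$ and $a+b<3$ we get $b\leq1+a$. Now~\eqref{eq:arms} gives
\[
 (1+a+b)\{\Gamma(w,w)-a\}=\kappa_e(1+a+b)+b-a-a^2<0,
\]
a contradiction. This proves (iii).

Finally, \eqref{eq:arms} and (iii) give $\Gamma(t,t)\geq\chi_{tx}\{1+\Gamma(t,t)\}$ for each $x\in N(t)$. Summing over $x$ proves (iv).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Suppose first that $d_v=2$. Some neighbour $w$ has $\chi_{vw}\geq1/2$, that is $a_{vw}\geq1+a_{wv}$. Lemma~\ref{lem:distant} gives $a_{wv}\geq\Gamma(v,v)\geq1$, which contradicts $a_{vw}+a_{wv}<3$.

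Hence $j=\Delta-2\geq d_v\geq3$. Put $r_0=1/(j-1)$, so that $r$, $r'$ and $\Gamma(v,v)$ are at least $r_0$. Choose an edge $e=uw$ with $\chi_{uw}\leq1/\Delta$, and put
\[
 a=a_{uw},\quad b=a_{wu},\quad B=\Gamma^e(w,w)=b+\kappa_e,\quad\rho=\Gamma^e(v,v)\geq r_0,\quad\gamma=\Gamma^e(w,v).
\]
By Lemma~\ref{lem:distant}(iii) and~\eqref{eq:arms}, $a\geq\Gamma(w,w)\geq B(1+a)/(1+a+B)$, so $B\leq a+a^2$. Therefore
\[
 (j+2)a\leq1+a+b\leq\min\{4,(1+a)^2\}.
\]
Thus $a\leq4/5$ and $a(j-a)\leq1$, which force $a<2/5$ and then $a\leq1/(j-2/5)$. Consequently
\begin{equation}\label{eq:margins}
 r_0-a\geq\frac{3r_0}{5j-2}\geq\frac{a^2}2,\qquad B\leq\frac{16}{15}r_0 ,
\end{equation}
where the second bound uses $(x+1)(x-3/5)\leq16x^2/15$ with $x=j-2/5$.

Since $\Gamma(w,w)\leq a<r_0$, we have $w\neq v$. The resistance $B+\rho-2\gamma$ is then at least $1/j$, and $0\leq\gamma\leq B$, so $\gamma^2\leq B(B+\rho-1/j)/2$. Lemma~\ref{lem:distant}(ii) with $t=v$, together with $b\leq B$, gives after rearrangement
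\[
 (\rho-a)(1+r+r')+(B-r')(\rho-r)\leq B(B+\rho-1/j)/2 .
\]
The left-hand side grows faster in $\rho$ than the right-hand side, so the inequality remains true with $r_0$ in place of $\rho$. The left-hand side is then at least
\[
 (r_0-a)(1+2r_0)+(r-r_0)(2r_0-a-B)\geq\frac35\Bigl(1+\frac1j\Bigr)r_0^2,
\]
by~\eqref{eq:margins} and $B\leq a+a^2$. Since $r_0-1/j=r_0/j$, the right-hand side is at most $\frac8{15}(\frac{16}{15}+\frac1j)r_0^2$, which is smaller. This is a contradiction.
\end{proof}

\section{Large degrees and the proof of Theorem~\ref{thm:main}}\label{sec:large}

We now suppose that there is a sequence of counterexamples with $\Delta\to\infty$, and we pass to subsequences freely. Put $k=\delta$. The symbols $\approx$, $\lesssim$ and $\gtrsim$ denote relations that hold up to an additive error $o(1)$. All error terms are uniform in the vertices involved, and exact statements are meant for all sufficiently late members of the sequence.

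\subsection{A sum of squares}

By Lemma~\ref{lem:split}, $\theta\to\infty$. Parts (ii)--(iv) of Lemma~\ref{lem:one}, applied to $g_{xy}$ and $g_{yx}=-g_{xy}$, give $|g_{xy}(z)|\leq1/(\theta-1)$ for $z\neq x,y$. By~\eqref{eq:flow}, $2/R_{xy}=\sum_{z\in N(x)}\{1-g_{xy}(z)\}$, and hence
\[
 |2/R_{xy}-d_x|\leq1+d_x/(\theta-1)\qquad(x\neq y).
\]
Apply this first to an edge $xy$ with $1/R_{xy}=\theta$, then to all pairs containing $x$, in both orders, and then to all pairs. We obtain $k=2\theta+O(1)\to\infty$ and
\begin{equation}\label{eq:apriori}
 d_x=k+O(1),\qquad R_{xy}=2/k+O(k^{-2})\qquad(x\neq y).
\end{equation}

Put $\phi_x=(k/d_x)\sum_{w\in N(x)}P_w$ and $K(x,y)=\|\phi_x-\phi_y\|^2$. By~\eqref{eq:flow}, if the entries of $c$ add up to zero, then
\begin{equation}\label{eq:normal}
 \Bigl\langle P_x-\phi_x/k,\ \sum_zc_zP_z\Bigr\rangle=c_x/d_x .
\end{equation}
Expanding $K(x,y)$ with this identity gives
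\begin{equation}\label{eq:RK}
 R_{xy}=\frac1{d_x}+\frac1{d_y}-\frac{2A_{xy}}{d_xd_y}+\frac{K(x,y)}{k^2}\qquad(x\neq y),
\end{equation}
so $K$ is bounded by~\eqref{eq:apriori}.

\begin{lemma}\label{lem:expansion}
Let $G'$, with degrees $d_x'$, arise from $G$ by deleting $\ell$ edges and adding $\ell$ non-edges, where $\ell\leq3$. Then
\[
 k^2\log\frac{\tau(G')}{\tau(G)}=\sum_{xy\text{ added}}K(x,y)-\sum_{xy\text{ deleted}}K(x,y)-\frac12\sum_x(d_x'^2-d_x^2)+O(k^{-1}).
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:det} and~\eqref{eq:apriori}, the logarithm is $\tr(ZY)-\frac12\tr\{(ZY)^2\}+O(k^{-3})$. The second trace is the squared distance of the new Laplacian matrix $L'$ from $L$ on the scale of $L$. By~\eqref{eq:apriori}, $kY$ is within $O(k^{-1})$ of the Gram matrix of the signed incidence vectors of the changed pairs, so
\[
 k^2\tr\{(ZY)^2\}=\tr\{(L'-L)^2\}+O(k^{-1})=\sum_x(d_x'-d_x)^2+4\ell+O(k^{-1}).
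\]
By~\eqref{eq:RK} and $\sum_x(d_x'-d_x)=0$, the quantity $k^2\tr(ZY)$ equals the difference of the two sums of $K$, plus $2\ell-\sum_xd_x(d_x'-d_x)+O(k^{-1})$. Combining the two traces proves the lemma.
\end{proof}

We call $k^2\log\{\tau(G')/\tau(G)\}$ the \emph{gain} of the exchange. It is never positive. Put $h_{xy}=kg_{xy}$. By~\eqref{eq:RK},
\begin{equation}\label{eq:h}
 2h_{xy}(z)\approx d_x-d_y+2A_{xz}-2A_{yz}+K(y,z)-K(x,z)\qquad(z\neq x,y).
\end{equation}

\begin{lemma}\label{lem:bounds}
Let $x$, $y$ and $y'$ be distinct, and let $z\neq x,y$.
\begin{enumerate}
\item[(i)] $h_{xy}(z)\lesssim3/2$.
\item[(ii)] $h_{xy}(z)-h_{xy}(z')\lesssim2$ for $z'\neq x,y$.
\item[(iii)] $h_{xy}(z)+h_{yy'}(z')\lesssim5/2$ for $z'\neq y,y'$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:expansion} and~\eqref{eq:h}, the rotation from $x$ to $y$ at $z\in S_{xy}$ has gain $2h_{xy}(z)-3+o(1)$. With Lemma~\ref{lem:one}(iv) this proves (i).

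Treat (ii) as the case $y'=x$ of the sum in (iii). If either term is nonpositive, (i) suffices. Otherwise Lemma~\ref{lem:one}(iv) allows us to assume that $z\in S_{xy}$ and $z'\in S_{yy'}$. Rotate from $x$ to $y$ at $z$ and from $y$ to $y'$ at $z'$. Since $z,z'\neq y$, the two deleted edges are distinct, and so are the two added ones. The gain is $2h_{xy}(z)+2h_{yy'}(z')-4+o(1)$ if $y'=x$, and one less than this otherwise.
\end{proof}

\subsection{Reduction to nearly complete bipartite graphs}

Put $S=S_{uv}$, $T=S_{vu}$ and $Q=N(u)\cap N(v)$. For functions on $V$ and $X\subseteq V$, write $f(X)=k^{-1}\sum_{z\in X}f(z)$ and $(f,f')=k^{-1}\sum_zf(z)f'(z)$. Define the bounded functions
\[
 M(x,z)=\ip{\phi_x-\phi_v}{\phi_z-\phi_v},\qquad b_x(z)=A_{xz}-A_{vz},\qquad\zeta_x(z)=b_x(z)+M(x,z),
\]
and put $c_x=\{d_x-k-M(x,x)\}/2$. Then~\eqref{eq:h} says that $h_{xy}\approx\zeta_x-\zeta_y+c_x-c_y$ outside $\{x,y\}$. In particular, by Lemma~\ref{lem:bounds}(ii), the values of $\zeta_x-\zeta_y$ outside $\{x,y\}$ lie in an interval of length $2+o(1)$.

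By~\eqref{eq:normal}, $\zeta_x(w)\approx\ip{\phi_x-\phi_v}{kP_w-\phi_v}$. Averaging over $w\in N(z)$ and over $w\in N(v)$ gives
\begin{equation}\label{eq:mean}
 M(x,z)\approx\zeta_x(N(z))\approx(b_z,\zeta_x).
\end{equation}
Also, if $X$ is a nonempty set of vertices and $\chi$ is uniformly bounded, then~\eqref{eq:dirichlet} gives
\begin{equation}\label{eq:test}
 \frac1{|X|^2}\sum_{x,z\in X}M(x,z)\gtrsim\frac2{|X|}\sum_{x\in X}(b_x,\chi)-\frac{\chi^\top L\chi}{k^2}.
\end{equation}

Finally, put $E=K(u,v)=M(u,u)$, $\iota=(3+k-\Delta-E)/2$ and $\psi=E+\iota-\zeta_u$. Outside $\{u,v\}$ we have $\psi\approx3/2-h_{uv}\gtrsim0$. Since $\Delta\geq k+2$, and by~\eqref{eq:mean},
\begin{equation}\label{eq:psi}
 E+2\iota\leq1,\qquad\psi(N(z))\approx E+\iota-M(u,z)=\psi(z)+b_u(z).
\end{equation}
Taking $z=u$, and then $z=w\in S$, we obtain
\begin{equation}\label{eq:iota}
 \iota\approx\psi(S)+\psi(Q)\gtrsim0,\qquad M(u,w)\lesssim E+\iota-1\leq-\iota\quad(w\in S).
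\end{equation}

\begin{proposition}\label{prop:reduction}
Along a subsequence, $\Delta=k+2$, $E\to1$, $\iota\to0$, the sets $S$ and $T$ have $k+o(k)$ elements, and there are $k^2+o(k^2)$ edges between them.
\end{proposition}
\begin{proof}
We may assume that all the bounded averages below converge, and in this proof $E$ and $\iota$ denote their limits. Let $s$ be the common limit of $|S|/k$ and $|T|/k$, and let $\eps=1-s=\lim|Q|/k$. For $w\in S$ and $q\in Q$, \eqref{eq:psi} and~\eqref{eq:mean} give
\begin{equation}\label{eq:wq}
 1-\psi(q)\lesssim M(u,q)-M(u,w)\approx(b_u,\zeta_q-\zeta_w).
\end{equation}
Note that $b_u=\one_S-\one_T$ outside $\{u,v\}$. If $s=0$, the right-hand side of~\eqref{eq:wq} tends to zero and~\eqref{eq:iota} gives $\iota\geq1$, contrary to~\eqref{eq:psi}. Thus $s>0$.

Let $\eta$ and $\mu$ be the limiting averages over $w\in S$ of $|Q\setminus N(w)|/k$ and of $|T\setminus N(w)|/k$. For $\chi=\one_S-\one_T$ we have $\chi^\top L\chi/k^2\lesssim2s+2s(s-\mu)$. Using the best multiple of $\chi$ in~\eqref{eq:test}, with $X=\{u\}$, we get
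\begin{equation}\label{eq:first}
 E\geq\frac{2s}{1+s-\mu},\qquad\text{and hence}\qquad0\leq2\iota\leq\frac{\eps-\mu}{1+s-\mu}.
\end{equation}
If $\eps=0$, then $\mu=\iota=0$ and $E=1$, so $\Delta=k+2$ and the proposition holds. We suppose that $\eps>0$ and derive two more bounds on $\iota$.

For the upper bound, choose $w\in S$ with $\sigma=|N(v)\setminus N(w)|/k\lesssim\eta+\mu$. The function $b_w$ takes each of the values $1$ and $-1$ on $\sigma k+O(1)$ vertices. Since $\zeta_w-\zeta_u$ varies by at most $2+o(1)$ outside $\{w,u\}$,
\[
 M(w,w)-M(u,w)\approx(b_w,\zeta_w-\zeta_u)\lesssim2\sigma .
\]
Taking $X=\{w\}$ and $\chi=b_w$ in~\eqref{eq:test} gives $M(w,w)\gtrsim4\sigma-(2\sigma+2\sigma^2)$. With~\eqref{eq:iota} it follows that
\begin{equation}\label{eq:second}
 \iota\leq2(\eta+\mu)^2 .
\end{equation}

For the lower bound, let $\zeta_{XX'}$ be the limiting average of $\zeta_x(z)$ over $x\in X$ and $z\in X'$, and let $\bar\psi$ be the limiting average of $\psi$ over $Q$. For $w\in S$ and $q\in Q$ we have $\zeta_q(x)-\zeta_w(x)=\zeta_x(q)-\zeta_x(w)+1$. Averaging~\eqref{eq:wq} therefore gives
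\[
 1-\bar\psi\leq s(\zeta_{SQ}-\zeta_{SS}+\zeta_{TS}-\zeta_{TQ}).
\]
For $t\in T$, Lemma~\ref{lem:bounds}(iii) gives $h_{ut}(q)+h_{tv}(w)\lesssim5/2$, that is $\zeta_t(w)-\zeta_t(q)\lesssim1+\psi(q)$. Hence $\zeta_{TS}-\zeta_{TQ}\leq1+\bar\psi$. Next, averaging $M(w,u)\approx\zeta_w(N(u))$ over $w\in S$ and using~\eqref{eq:iota} gives
\[
 s\zeta_{SS}+\eps\zeta_{SQ}\leq-\iota\leq-\eps\bar\psi .
\]
Together these yield $1-\bar\psi\leq s-s\zeta_{SS}/\eps$, and so $\iota\geq\eps\bar\psi\geq\eps^2+s\zeta_{SS}$. On $S\times S$ we have $\zeta_x(z)\geq M(x,z)$. Apply~\eqref{eq:test} with $X=S$ and $\chi=-(\eta/\eps)\one_Q-(\mu/s)\one_T$. As $\chi$ does not change sign, $\chi^\top L\chi\leq\sum_xd_x\chi(x)^2$, and we get $\zeta_{SS}\geq\eta^2/\eps+\mu^2/s$. Thus
\begin{equation}\label{eq:third}
 \iota\geq s\eta^2/\eps+\eps^2+\mu^2 .
\end{equation}

The three bounds are incompatible. By~\eqref{eq:first} and $\iota\geq\eps^2$ we have $\mu<\eps$, so $1+s-\mu>2s$ and $\mu<\eps-4s\eps^2$. By~\eqref{eq:second}, the Cauchy--Schwarz inequality and~\eqref{eq:third},
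\[
 \frac12\leq\frac{(\eta+\mu)^2}{\iota}\leq\frac\eps s+\frac{\mu^2}{\eps^2+\mu^2}\leq\frac\eps s+\frac\mu{2\eps}<\frac\eps s+\frac12-2s\eps ,
\]
which gives $2s^2<1$. But~\eqref{eq:first} also gives $2\eps^2\leq\eps/(1+s)$, that is $2s^2\geq1$.
\end{proof}

\subsection{The remaining graphs}

All degrees are now $k$, $k+1$ or $k+2$. Call a vertex \emph{high} if its degree is $k+2$ and \emph{low} if its degree is $k$.

\begin{lemma}\label{lem:structure}
There is a partition $V=V_1\cup V_2$ into classes of size $k+o(k)$ with the following properties.
\begin{enumerate}
\item[(i)] Every vertex has $o(k)$ neighbours in its own class and $o(k)$ non-neighbours in the other. We have $K\approx0$ within a class and $K\approx1$ between the classes. High vertices lie in $V_1$ and low vertices in $V_2$.
\item[(ii)] If $u'$ is high and $v'$ is low, then $S_{u'v'}\subseteq V_2$.
\item[(iii)] If some high vertex has a neighbour in $V_1$, there are only $o(k)$ low vertices.
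\item[(iv)] If every high vertex has a neighbour in $V_1$, then every high vertex is adjacent to all of $V_2$, and every low vertex to all of $V_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Only $o(k^2)$ edges leave $S\cup T$. For each fixed $c>0$, taking $\chi=-c\one_{S\cup T}$ in~\eqref{eq:test} gives $M(z,z)\gtrsim2c|N(z)\setminus(S\cup T)|/k$. As $M$ is bounded, every vertex has only $o(k)$ neighbours outside $S\cup T$. Counting the edges leaving $S\cup T$ now shows that only $o(k)$ vertices lie outside it.

Put $\omega_z=|N(z)\cap T|/k$. By~\eqref{eq:psi} and~\eqref{eq:iota}, $\psi\gtrsim0$ on $S$ and $\psi\gtrsim1$ on $T$, whereas $\psi(S)\approx0$ and $\psi(T)\approx\psi(N(v))\approx1$. Hence $\psi(N(z))\approx\omega_z$, and
\begin{equation}\label{eq:omega}
 K(u,z)-K(v,z)=E-2M(u,z)\approx2\omega_z-1 .
\end{equation}
If $\omega_z\to0$, then $N(z)$ and $N(u)$ differ in $o(k)$ vertices, so $K(z,u)\to0$ by~\eqref{eq:mean}. Similarly $K(z,v)\to0$ if $\omega_z\to1$. Two vertices with $K\to0$ have degrees differing by at most one, since otherwise a rotation between them would have gain $1+o(1)$.

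\emph{Claim.} Suppose that along a subsequence $\omega_t\to0$, $\omega_w\to1$ and $z\in S_{tw}$, and that $t$ is high or is adjacent to both $v$ and $w$. Then $\omega_z\to1$.

To see this, rotate from $t$ to $w$ at $z$. If $t$ is not high, also rotate from $u$ to $t$ at some $z_1$. If $w$ is not low, also rotate from $w$ to $v$ at some $z_2$. As in Lemma~\ref{lem:bounds}, neither extra rotation shares a pair with the first. The two extra rotations could share a pair only if $z_1=w$ or $z_2=t$, and this is excluded because $t$ is then adjacent to $w$ and $v$. In total, one high vertex loses an edge, one low vertex gains an edge, and the other degrees are unchanged. By Lemma~\ref{lem:expansion} and~\eqref{eq:omega}, the gain is $1+K(w,z)-K(t,z)+o(1)=2-2\omega_z+o(1)$. This proves the claim.

The average of $\omega$ tends to zero on $T$ and to one on $S$. If $\omega_z$ had a limit in $(0,1)$ along a subsequence, we could choose $t\in T\cap N(z)$ with $\omega_t\to0$, and then $w\in(S\cap N(t))\setminus N[z]$ with $\omega_w\to1$, contradicting the claim. Thus all $\omega_z$ are uniformly close to $0$ or to $1$. Putting $V_1=\{z:\omega_z<1/2\}$ gives (i), and the claim gives (ii).

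Let $u'$ be high with a neighbour $q\in V_1$. The claim with $(t,z)=(u',q)$ shows that $q$ is adjacent to all of $V_2$. The claim with $(t,z)=(q,u')$ then shows the same for $u'$. Let $v'$ be low and $z\notin N[v']$. The vertices $u',q,v',z$ are distinct and $d_q\geq k+1$, so replacing $u'q$ by $v'z$ has gain at least $K(v',z)+k+1-d_z-o(1)$. Hence $z$ is not low. All low vertices therefore lie in $N[v']\cap V_2$, which proves (iii). If $z\in V_1$, the same inequality shows that $z$ is high. Under the hypothesis of (iv), $z$ would then be adjacent to all of $V_2$, including $v'$. So there is no such $z$, and (iv) follows.
\end{proof}

From here on $u$ is any high vertex and $v$ any low vertex, and $S$, $T$ and $Q$ refer to this pair. Let $\alpha k$ and $\lambda k$ be the numbers of high and low vertices, so that $\alpha,\lambda\lesssim1$. For $w\in S$ put
\[
 D_{uv}(w)=\Gamma_{uv}(w,w)-g_{uv}(w),
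\]
which is nonnegative by Lemma~\ref{lem:one}(iii).

\begin{lemma}\label{lem:next}
If $N(u)\subseteq V_2$, then
\begin{equation}\label{eq:next}
 0\leq k\sum_{w\in S}D_{uv}(w)\lesssim\alpha-A_{uv}-2(1-\lambda).
\end{equation}
If every high vertex has a neighbour in $V_1$, the same holds with $1$ in place of $\alpha$.
\end{lemma}
\begin{proof}
Let $p$ equal one on $\{u,v\}$ and zero on $S$, and be harmonic elsewhere. Put $\Pi=\sum_{t\in T}p(t)$ and $\nu_w=-(Lp)(w)=\sum_{z\in N(w)}p(z)$ for $w\in S$. Since $p\geq1/(k+2)$ on $T$ and $S\subseteq V_2$, we have $\nu_w\gtrsim2$. Moreover
\[
 (Lp)(u)=|S|+\sum_{q\in Q}\{1-p(q)\},\qquad(Lp)(v)=|T|-\Pi+\sum_{q\in Q}\{1-p(q)\},
\]
where $|S|=|T|+2$ and $|T|+|Q|=k-A_{uv}$. The identities $g_{uv}^\top Lp=p^\top Lg_{uv}=0$ and $\one^\top Lp=0$ give
\begin{equation}\label{eq:nu}
 \sum_{w\in S}\nu_wg_{uv}(w)=2+\Pi,\qquad\sum_{w\in S}\nu_w\leq2k+2-2A_{uv}-\Pi .
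\end{equation}

Suppose that $N(u)\subseteq V_2$. Each $q\in Q$ has $p(q)\geq2/(k+2)$ and has at least $(k+2)/2$ neighbours in $T$. From $d_tp(t)\geq1+\sum_{q\in Q\cap N(t)}p(q)$ we obtain
\begin{equation}\label{eq:Pi}
 \Pi\geq\sum_{t\in T}\frac1{d_t}+\frac{|Q|}{k+2}\geq\frac{k-A_{uv}}{k+2}+\frac{1-\alpha-o(1)}k=1-\frac{1+A_{uv}+\alpha+o(1)}k .
\end{equation}
In the other case, Lemma~\ref{lem:structure}(iv) gives $A_{uv}=1$ and $V=\{u,v\}\cup S\cup T\cup Q$. A vertex minimising $p$ on $T\cup Q$ has a neighbour in $\{u,v\}$ and at most $|S|$ neighbours in $S$, so the minimum is at least $1/(|S|+1)$. Thus $\Pi\geq|T|/(|T|+3)$, which gives the bound~\eqref{eq:Pi} with $1$ in place of $\alpha$.

By the proof of Lemma~\ref{lem:one}(iii), $\Gamma_{uv}(w,w)=(R_{uw}+R_{vw})/2-R_{uv}\{1+g_{uv}(w)^2\}/4$. For $w\in S$, \eqref{eq:RK} and Lemma~\ref{lem:structure} turn this into
\[
 \Gamma_{uv}(w,w)=\frac3{2k}+\frac{2A_{uv}-5+o(1)}{4k^2}-\frac{d_w-k}{k^2}.
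\]
At least $(1-\lambda-o(1))k$ vertices of $S$ have $d_w\geq k+1$. Using $\nu_w\gtrsim2$, $\Pi\gtrsim1$ and~\eqref{eq:nu}, we get
\[
 \sum_{w\in S}\nu_w\Gamma_{uv}(w,w)\leq3-\frac{1+2A_{uv}+2(1-\lambda)-o(1)}k .
\]
Subtract the identity in~\eqref{eq:nu}, and use~\eqref{eq:Pi} and $\nu_w\geq1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first show that the sequence considered in this section cannot exist. Suppose that some high vertex has a neighbour in $V_1$. Then $\lambda\to0$ by Lemma~\ref{lem:structure}(iii). One of the two cases of Lemma~\ref{lem:next} applies to some pair $u,v$, and the right-hand side of~\eqref{eq:next} is at most $-1+o(1)$, which is impossible.

Thus~\eqref{eq:next} holds for every high $u$ and low $v$. It gives $\lambda\gtrsim1/2$, so some high vertex is adjacent to some low vertex. For this pair $A_{uv}=1$, and~\eqref{eq:next} forces $\alpha\to1$ and $\lambda\to1$. We can therefore choose two high vertices $u_1,u_2$, which are not adjacent, and two non-adjacent low vertices $v_1,v_2$ that are adjacent to both of them. The sets $S_{u_1v_1}$ and $S_{u_2v_2}$ have $k+o(k)$ common elements, so by~\eqref{eq:next} one of these, $w$ say, has $D_{u_1v_1}(w)+D_{u_2v_2}(w)=o(k^{-2})$. By Lemma~\ref{lem:one}(iii), the rotation from $u_i$ to $v_i$ at $w$ changes $\log\tau$ by $o(k^{-3})$, for $i=1,2$.

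Now perform both rotations. Use the vectors $P_x-P_w$ in~\eqref{eq:det}, where $x\in\{u_1,v_1,u_2,v_2\}$. For either rotation alone, and for the two together, $Y=(I+\one\one^\top)/k+O(k^{-2})$ and $\tr Z=0$. The latter implies $\tr[\{Z(I+\one\one^\top)\}^3]=0$, and hence in all three cases
\[
 \log\det(I+ZY)=\tr(ZY)-\tfrac12\tr\{(ZY)^2\}+O(k^{-4}).
\]
For $x\neq y$ we have $Y_{xy}^2=2Y_{xy}/k-k^{-2}+O(k^{-4})$. Up to $O(k^{-4})$, the joint change of $\log\tau$ therefore exceeds the sum of the two separate changes by
\begin{align*}
 -\sum_{x\in\{u_1,v_1\}}\ \sum_{y\in\{u_2,v_2\}}Z_{xx}Z_{yy}\frac{2Y_{xy}}k
 &=-\frac2k\ip{P_{v_1}-P_{u_1}}{P_{v_2}-P_{u_2}}\\
 &=\frac{R_{u_1u_2}+R_{v_1v_2}-R_{u_1v_2}-R_{u_2v_1}}k=\frac{2+o(1)}{k^3},
\end{align*}
where the last step uses~\eqref{eq:RK} and Lemma~\ref{lem:structure}(i). The two rotations together increase $\tau$, contrary to optimality.

Hence $\Delta$ is bounded over all counterexamples, and by Proposition~\ref{prop:bounded} there are only finitely many of them. This proves the existence of $n_0$. If $m\leq4(n-1)/3$, some edge has $R_e\geq(n-1)/m\geq3/4$. Then $\Delta\leq3$ by Lemma~\ref{lem:split}, and $\delta\geq2$ by Lemma~\ref{lem:one}(i). \qed

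\section{Concluding remarks}\label{sec:end}

Boesch's conjecture is now reduced to finitely many pairs $(n,m)$. We expect that the limits in Sections~\ref{sec:bounded} and~\ref{sec:large} can be replaced by explicit estimates, but the resulting $n_0$ would probably be far beyond the reach of enumeration. A proof for every $n$ has to accommodate the exact tie in $K_{k,k+2}$.

The proof determines the degrees of a $t$-optimal graph without determining the graph, and for most values of $m$ the graph remains unknown. Theorem~\ref{thm:main} does show that, for large $n$, a graph that is optimal among almost regular graphs is optimal among all simple graphs. We have not treated multiple edges, which correspond to repeated blocks.

\end{document}
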